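\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage[all]{xy}

\title[Expansion of null surfaces and Severi varieties]{Expansion of null surfaces, and Einstein-Weyl structure on Severi varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\lra}{\longrightarrow}
\newcommand{\set}{\,|\,}
\newcommand{\proofend}{\hfill$\square$}
\newcommand{\II}{I\!I}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Honda and Nakata that a 3-dimensional Severi variety of nodal rational curves on a non-singular projective surface carries a natural Einstein-Weyl structure. The curves through a point form a null surface, whose second fundamental form reduces to one scalar, the expansion. By Liouville's theorem the expansion is linear in the null vector, and this linear function is the 1-form of the Weyl connection. The Einstein-Weyl equation then says that a certain nilpotent endomorphism has trace zero. Hitchin's theorem on smooth rational curves is not assumed, and is reproved along the way.
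\end{abstract}

\maketitle

\section{Introduction}

In \cite{H82}, N.\,J.\,Hitchin proved that the smooth rational curves with normal bundle $\mathscr O(2)$ in a complex surface are parametrized by an Einstein-Weyl 3-fold. N.\,Honda and F.\,Nakata \cite[Theorem 2.10]{HN} found that the curves may be allowed to have nodes: {\em a 3-dimensional Severi variety of rational curves on a non-singular projective surface has a natural torsion-free Einstein-Weyl structure}. Their theorem has since been applied to Segre quartic surfaces \cite{Ho22} and to gravitational instantons \cite{H25,Ho26}.

The proof in \cite{HN} is a reduction to Hitchin's theorem. A tubular neighborhood of each nodal curve is unfolded to a surface in which the curve is smooth, and the resulting local structures are compared on overlaps. The differential geometry lies in Hitchin's theorem, whose proof, as written out in \cite[Sections 2--4]{N09}, has three stages. One constructs a projective structure from the curves through two points, finds in the projective class a connection preserving the conformal structure, and computes the integrability condition of a distribution on the bundle of null planes. There is also a cohomological construction of the projective structure \cite{MP}, and, in a Lorentzian setting, a route through self-dual 4-manifolds \cite{LM}.

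In this paper we prove the theorem of Honda and Nakata by writing down the connection directly. Choose a local metric in the conformal class. Each null vector $n$ is tangent to a distinguished null surface, formed by the curves through one point. The second fundamental form of this surface is $h(n)$ times the metric, and $h$ is holomorphic and homogeneous of degree one on the null cone. Hence $h$ is a 1-form. The Weyl connection with this 1-form is the only one for which all these surfaces are totally geodesic. The argument applies to immersed curves as it stands, so we need no tubular neighborhoods, no appeal to Kodaira's deformation theorem, and no projective structure. Beyond basic facts on curves and connections, we quote only the Morse lemma with parameters, Hodge symmetry and Ehresmann's fibration theorem.

Several ingredients are old. The conformal structure and the null surfaces are Hitchin's. That totally geodesic null surfaces force the Einstein-Weyl equation is due to E.\,Cartan \cite{C43}; we include a proof. Null surfaces in dimension three are well known to be totally umbilic (see \cite{DB}), and our treatment of Severi varieties follows classical lines (see \cite[\S 4.7]{Se}). Converting homogeneous holomorphic functions into polynomials is a standard device of twistor theory. The result closest to our use of it is that of D.\,M.\,J.\,Calderbank and B.\,Kruglikov \cite[Section 3]{CK}, who parametrize by Weyl connections certain lifts of the null planes that depend polynomially on the spectral parameter. Our contribution is to read off the connection from the expansion, and to obtain from this a direct proof of the theorem.

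In Section 2.1 we construct the Einstein-Weyl structure for a family of immersed rational curves (Proposition \ref{prop:family}). In Section 2.2 we show that a 3-dimensional Severi variety carries such a family (Proposition \ref{prop:severi}), and in Section 2.3 we conclude the proof (Theorem \ref{thm:main}). The remaining sections are not needed for the theorem. They recover the description of the geodesics (Section 3) and the real slices (Section 4) given in \cite{HN}.

\vspace{1mm}
\noindent
{\bf Notations and Conventions.}
Outside Section 4, all maps, tensors and connections are holomorphic. Projective surfaces are connected. A curve is called rational if its normalization is $\mathbb{CP}^1$, and a node means an ordinary double point. Results of \cite{HN} are numbered as in the arXiv version.

\section{Null surfaces and the Einstein-Weyl structure on Severi varieties}

\subsection{Hitchin's construction for immersed curves}

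We begin with the definitions. Let $M$ be a complex 3-fold. A conformal structure $[g]$ on $M$ is given by local metrics $g$ (non-degenerate symmetric bilinear forms on $TM$) which are proportional on overlaps. A {\em torsion-free Weyl structure} is a pair $([g],\nabla)$, where $\nabla$ is a torsion-free connection on $TM$ such that each local metric satisfies $\nabla g=a\otimes g$ for some 1-form $a$. Let $R$ be the curvature of $\nabla$. The structure is {\em Einstein-Weyl} if the symmetric part of
$$
{\rm Ric}(Y,Z)={\rm tr}\,\big(X\mapsto R(X,Y)Z\big)
$$
equals $\Lambda g$ for some function $\Lambda$.

Let $D$ be the Levi-Civita connection of a local metric $g$. By Koszul's formula, the torsion-free connections with $\nabla g=a\otimes g$ are exactly
\begin{align}\label{weyl}
\nabla^\omega_XY=D_XY+\omega(X)Y+\omega(Y)X-g(X,Y)\,\omega^\sharp,
\end{align}
where $\omega=-a/2$ is an arbitrary 1-form and $\omega^\sharp$ is its dual vector field.

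A vector $n\neq0$ is {\em null} if $g(n,n)=0$, and then $n^\perp$ is called a {\em null plane}. This plane contains $n$, and $g$ descends to a non-zero form on the line $n^\perp/\mathbb Cn$. A {\em null surface} is a surface in $M$ whose tangent planes are all null. A surface is {\em totally geodesic} if $\nabla_XY$ is tangent to it whenever the vector fields $X$ and $Y$ are.

\begin{lemma}\label{lem:umbilic}
Let $\Sigma$ be a null surface with $T_w\Sigma=n^\perp$. There is a number $h$, depending linearly on the choice of $n$, such that
\begin{align}\label{umb}
g(\nabla^\omega_XY,n)=\big(h-\omega(n)\big)\,g(X,Y)\quad\text{at }w
\end{align}
for every 1-form $\omega$ and all vector fields $X,Y$ tangent to $\Sigma$.
\end{lemma}

\noindent Proof.
Extend $n$ to a null vector field along $\Sigma$ with $T\Sigma=n^\perp$. The form $\II(X,Y)=g(D_XY,n)$ on $T\Sigma$ is tensorial, and it is symmetric because $[X,Y]$ is tangent to $\Sigma$. We have $\II(X,n)=\frac12Xg(n,n)=0$. Thus $\II$, like $g$, descends to the line $n^\perp/\mathbb Cn$, and so $\II=hg$. Pairing \eqref{weyl} with $n$ gives \eqref{umb}.
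\proofend

\vspace{2mm}
We call $h$ the {\em expansion} of $\Sigma$ with respect to $n$ (the opposite sign is also in use). Next we prove the half of Cartan's criterion that we need.

\begin{prop}[\cite{C43}]\label{prop:cartan}
A torsion-free Weyl structure on $M$ is Einstein-Weyl if every null plane is tangent to a totally geodesic null surface.
\end{prop}

\noindent Proof.
Let $n\in T_wM$ be null, and put $A(X)=R(X,n)n$ for $X\in T_wM$. Since $\nabla$ preserves $[g]$, the endomorphism $R(X,n)$ is the sum of a skew one and a scalar. Hence $g(A(X),n)=0$. Let $\Sigma$ be a totally geodesic null surface tangent to $n^\perp$. Along $\Sigma$ the connection preserves $T\Sigma$, and therefore also the null line field $(T\Sigma)^\perp$. So $A(X)\in\mathbb Cn$ for $X\in n^\perp$. Finally $A(n)=0$. Thus $A$ maps
$$
T_wM\lra n^\perp\lra\mathbb Cn\lra0,
$$
and ${\rm Ric}(n,n)={\rm tr}\,A=0$. A quadratic form vanishing on the null cone is a multiple of $g$.
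\proofend

\vspace{2mm}
Now let $S$ be a non-singular complex surface, and consider maps of complex manifolds
\begin{align}\label{df}
\xymatrix{ & Q \ar[dl]_\varpi \ar[dr]^f & \\ M && S. }
\end{align}
We assume that $\varpi$ is a proper submersion with fibers $Q_w\simeq\mathbb{CP}^1$, and that $f$ is an immersion on each fiber. Let $N_w=(f^*TS|_{Q_w})/TQ_w$ be the normal bundle of this immersion. Lifting a vector $X\in T_wM$ to the points of $Q_w$ and applying $df$, we get a well-defined section $\theta(X)$ of $N_w$.

\begin{definition}{\em
We call \eqref{df} a {\em minitwistor family} if $\theta:T_wM\to H^0(N_w)$ is an isomorphism for every $w\in M$.}
\end{definition}

For such a family $h^0(N_w)=3$, so $N_w\simeq\mathscr O(2)$ and $T_wM$ is identified with the space of binary quadratic forms. The discriminant is then a metric on $T_wM$, well defined up to scale. Its null vectors are the squares $\ell^2$ of linear forms, and $(\ell^2)^\perp$ consists of the multiples of $\ell$. So the null planes are
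$$
V_q=\{X\in T_wM\set \theta(X)(q)=0\},\qquad q\in Q_w,
$$
each occurring once. These planes depend holomorphically on $q\in Q$, and for fixed $w$ they form the dual conic in $\mathbb P(T_w^*M)$. Five points of this conic determine its equation linearly, so by using five disjoint local sections of $\varpi$ we can choose the equation holomorphically in $w$. We thus obtain a conformal structure $[g]$ on $M$. The holomorphic bijection $q\mapsto V_q$ identifies $Q$ with its bundle of null planes.

The map $df_q$ is injective on $T_qQ_w$ and induces the surjection $X\mapsto\theta(X)(q)$ on the quotients. Hence $f$ is a submersion, and $d\varpi$ maps $\ker df_q$ isomorphically onto $V_q$. Therefore $\varpi$ maps the germ at $q$ of the fiber of $f$ isomorphically onto a germ of null surface $\Sigma_q$, with $T_w\Sigma_q=V_q$. If $q'$ is a nearby point of the same fiber of $f$, then $\Sigma_{q'}$ is the germ of this same surface at $\varpi(q')$.

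The following proposition is the heart of the proof.

\begin{prop}\label{prop:family}
For a minitwistor family, there is a unique torsion-free Weyl structure on $M$ for which all the $\Sigma_q$ are totally geodesic null surfaces. This structure is Einstein-Weyl.
\end{prop}

\noindent Proof.
The planes $V_q$ must be null, so the conformal structure has to be $[g]$. Fix a local metric $g$. For a null vector $n$, let $q$ be the point with $V_q=n^\perp$, and let $h(n)$ be the expansion of $\Sigma_q$ with respect to $n$. Then $h(cn)=c\,h(n)$ for $c\in\mathbb C^*$.

The function $h$ is holomorphic on the manifold of null vectors. Indeed, take coordinates $(u,v,x,y)$ on $Q$ in which $f=(x,y)$. The surfaces $\Sigma_q$ are parametrized by $(u,v)\mapsto\varpi(u,v,x,y)$, and $h=g(D_XX,n)/g(X,X)$, where $X$ is whichever of $\partial\varpi/\partial u$, $\partial\varpi/\partial v$ is non-null.

Write the null vectors at a point as $n=(bz_0+cz_1)^2$. Then $h(n)$ is a holomorphic function of $(b,c)\in\mathbb C^2\backslash\{0\}$, homogeneous of degree two. By Liouville's theorem (that is, by the description of $H^0(\mathbb{CP}^1,\mathscr O(2))$) it is a linear combination of $b^2$, $2bc$ and $c^2$. These are the linear coordinates of $n$. Since null vectors span the tangent space, there is a unique 1-form $\omega$ such that
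\begin{align}\label{key}
\omega(n)=h(n)\quad\text{for all null vectors }n.
\end{align}
Evaluating $\omega$ on a local frame of null vector fields shows that it is holomorphic.

By \eqref{umb}, the surfaces $\Sigma_q$ are all totally geodesic for $\nabla^\omega$ exactly when \eqref{key} holds. So the required connection exists and is unique on the domain of $g$. Its defining property does not involve the choice of $g$, and hence it is defined on all of $M$. It is Einstein-Weyl by Proposition \ref{prop:cartan}.
\proofend

\begin{rmk}{\em
Kodaira's family of smooth rational curves with normal bundle $\mathscr O(2)$ is a minitwistor family. For this family, Proposition \ref{prop:family} gives the Einstein-Weyl structure of \cite{H82}.}
\end{rmk}

\subsection{Severi varieties of rational curves}

Let $S$ be a non-singular projective surface, $\mathscr L$ a line bundle on $S$, and $\delta\ge0$ an integer. The {\em Severi variety} $W=W_{|\mathscr L|,\,\delta}$ is the locally closed subset of $|\mathscr L|$ formed by the reduced irreducible curves which have exactly $\delta$ nodes and no other singularities. Its members all have the same geometric genus, and we suppose that they are rational.

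We use the Morse lemma with parameters in the following form. Let $F(z,w)$ be holomorphic near the origin of $\mathbb C^2\times\mathbb C^k$, and suppose that the curve $F(z,0)=0$ has a node at $z=0$. Then there are functions $x(z,w)$, $y(z,w)$, $t(w)$ vanishing at the origin such that $(x,y,w)$ are local coordinates and $F=xy+t(w)$.

\begin{prop}\label{prop:severi}
Suppose that $\dim W=3$. Then $W$ is non-singular of pure dimension three. Moreover the normalization $Q$ of the universal curve $\{(C,p)\in W\times S\set p\in C\}$, with its projections to $W$ and $S$, is a minitwistor family whose fiber over $C$ is the normalization of $C$.
\end{prop}

\noindent Proof.
Let $C=\{s=0\}$ be any member of $W$, with nodes $p_1,\dots,p_\delta$. Let $\nu:\tilde C\to S$ be the immersion given by its normalization, $N$ the normal bundle of $\nu$, and $\Delta\subset\tilde C$ the divisor of the $2\delta$ points over the nodes. The derivative of $s$ along $C$ gives a map $N\to\nu^*\mathscr L$, which is non-zero off $\Delta$. At a node we have $s=xy$, and $ds=x\,dy$ on the branch $y=0$, so the zeros at $\Delta$ are simple. Hence
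\begin{align}\label{normal}
ds:N\overset{\sim}{\lra}\nu^*\mathscr L(-\Delta).
\end{align}
In particular $d:=\deg N=\mathscr L^2-2\delta$ does not depend on $C$.

Choose a complement $E$ to $\mathbb Cs$ in $H^0(S,\mathscr L)$. The curves $C_w=\{s+w=0\}$, $w\in E$, form a chart of $|\mathscr L|$ centered at $C$. Let $E_0\subset E$ be the subspace of sections vanishing at all the nodes. Restriction to $C$ and \eqref{normal} give injections
\begin{align}\label{inj}
E\hookrightarrow H^0(\mathscr L|_C),\qquad E_0\hookrightarrow H^0(\nu^*\mathscr L(-\Delta))\simeq H^0(N).
\end{align}
Trivialize $\mathscr L$ near $p_i$, and use the Morse lemma to write
\begin{align}\label{morse}
s+w=x_iy_i+t_i(w).
\end{align}
Differentiating in $w$ at the point $(p_i,0)$, we get $dt_i(\xi)=\xi(p_i)$ for $\xi\in E$. For small $w$ the curve $C_w$ is non-singular away from the neighborhoods of the $p_i$. Near $p_i$ it has one node if $t_i(w)=0$, and is non-singular otherwise. So near $C$ the variety $W$ is the set of irreducible curves in
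$$
Z=\{t_1=\cdots=t_\delta=0\},
$$
and $E_0$ is the Zariski tangent space of $Z$ at $C$. Taking for the moment a point $C$ at which $W$ has dimension three, we get $3\le\dim E_0\le h^0(N)$. Hence $d\ge2$.

It follows that for every $C\in W$ the bundle $\nu^*T^*S$, an extension of $\mathscr O(-2)$ by $\mathscr O(-d)$, has no non-zero section. A holomorphic 1-form on $S$ therefore vanishes at all points of infinitely many irreducible curves, and so is zero. By Hodge symmetry, $H^1(\mathscr O_S)=0$. The sequence $0\to\mathscr O_S\to\mathscr L\to\mathscr L|_C\to0$ now shows that the first map in \eqref{inj} is bijective. Sections of $\mathscr L|_C$ are the sections of $\nu^*\mathscr L$ taking equal values at the two points over each node. Hence the second map is bijective as well. Moreover the values at the nodes can be prescribed freely, because $H^1(\nu^*\mathscr L(-\Delta))=H^1(\mathscr O(d))=0$. Thus the $dt_i$ are independent, and near $C$ the set $Z$ is a connected manifold of dimension $d+1$.

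By \eqref{morse}, the universal curve over $Z$ is $\{x_iy_i=0\}$ near $p_i$, and elsewhere it is smooth over $Z$. Its normalization just separates the sheets $x_i=0$ and $y_i=0$. So the normalization is a manifold, proper and submersive over $Z$, and its fibers are the normalizations of the curves $C_w$. By Ehresmann's theorem these fibers are all spheres. Hence every $C_w$ with $w\in Z$ is irreducible, and $W=Z$ near $C$. As $C$ was arbitrary, $W$ is a manifold of pure dimension $d+1=3$, and $Q$ satisfies the assumptions made for \eqref{df}.

Finally let $\xi\in T_CW=E_0$. The section $s+\varpi(q)$ vanishes at $f(q)$ for every $q\in Q$ near $\tilde C$. Differentiating this identity along a lift of $\xi$ gives
$$
\nu^*\xi+ds(\theta(\xi))=0.
$$
So $-\theta$ is the second map in \eqref{inj}, which is bijective.
\proofend

\subsection{The Einstein-Weyl structure on the Severi varieties}

For $p\in S$ put $W_p=\{C\in W\set p\in C\}$. We can now state and prove the main theorem, with a characterization that makes the word `natural' precise.

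\begin{thm}\label{thm:main}
Let $W$ be a 3-dimensional Severi variety of nodal rational curves on a non-singular projective surface $S$. Then $W$ is non-singular, and it has a unique torsion-free Weyl structure for which every local branch of every $W_p$ is a totally geodesic null surface. This structure is Einstein-Weyl.
\end{thm}

\noindent Proof.
Take the minitwistor family of Proposition \ref{prop:severi}. We have $W_p=\varpi(f^{-1}(p))$, and $\varpi$ is proper. So the branches of $W_p$ at $C$ are the surfaces $\Sigma_q$, where $q$ runs over the one or two points of $\tilde C$ lying over $p$. Now apply Proposition \ref{prop:family}.
\proofend

\begin{rmk}{\em
The structure constructed by Honda and Nakata also has the branches of the $W_p$ as totally geodesic null surfaces \cite[Sections 2.1 and 3.2]{HN}. By uniqueness it is the structure of Theorem \ref{thm:main}.}
\end{rmk}

\section{Geodesics of the Einstein-Weyl structure}

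In the earlier proofs the geodesics are the starting point. Here they are read off from the connection. We keep the notation of Theorem \ref{thm:main}, and regard geodesics as unparametrized germs.

\begin{prop}\label{prop:geod}
Let $C\in W$, let $0\neq X\in T_CW$, and let $q_1,q_2\in\tilde C$ be the zeros of $\theta(X)$.
(i) The totally geodesic null surfaces through $C$ are exactly the $\Sigma_q$ with $q\in\tilde C$.
(ii) If $q_1\neq q_2$, the geodesic tangent to $X$ is non-null and equals $\Sigma_{q_1}\cap\Sigma_{q_2}$.
(iii) If $q_1=q_2=q$, the geodesic tangent to $X$ is null. It consists of the members of $\Sigma_q$ whose branch near $q$ has the same tangent line at $f(q)$ as that of $C$.
\end{prop}

\noindent Proof.
A totally geodesic surface is determined by one tangent plane, which gives (i). In case (ii), $\Sigma_{q_1}$ and $\Sigma_{q_2}$ are totally geodesic and meet transversally, with $V_{q_1}\cap V_{q_2}=\mathbb CX$. So their intersection is the geodesic tangent to $X$. It is non-null since $\theta(X)$ is not a square.

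For (iii), choose coordinates $(x,y)$ centered at $f(q)$ in which the branches near $q$ are graphs $y=\phi(x,w)$, $w\in W$. Then $\Sigma_q=\{w\set\phi(0,w)=0\}$, and $\theta(Y)$ is represented by $(Y\phi)\,\partial_y$. A non-zero vector $Y$ tangent to $\Sigma_q$ is null exactly when $Y\phi$ has a double zero at $x=0$, that is, when $Y$ annihilates the slope $\phi_x(0,w)$. So the level curves of the slope on $\Sigma_q$ are the integral curves of the null line field. This line field is parallel along $\Sigma_q$, as we saw in the proof of Proposition \ref{prop:cartan}, and hence its integral curves are geodesics.
\proofend

\vspace{2mm}
If $q_1$ and $q_2$ are the two points over one node, the geodesic in (ii) consists of curves having a node at that fixed point of $S$. Thus the proposition covers all the cases listed in \cite[Section 3.3]{HN}.

\section{Real slices}

The uniqueness in Theorem \ref{thm:main} also yields the real version of the theorem, \cite[Theorem 4.3]{HN}. Let $\sigma$ be an anti-holomorphic involution of $S$, and suppose that $W^\sigma=\{C\in W\set\sigma(C)=C\}$ is non-empty.

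\begin{cor}
The structure of Theorem \ref{thm:main} restricts to a real Einstein-Weyl structure on the real 3-manifold $W^\sigma$. It is definite at $C$ if and only if the lift of $\sigma$ to $\tilde C$ has no fixed point.
\end{cor}

\noindent Proof.
The involution preserves $|\mathscr L|$, acts anti-holomorphically on $W$ and $Q$, and sends $W_p$ to $W_{\sigma(p)}$. Near a point of $W^\sigma$, choose coordinates in which $\sigma$ is complex conjugation, and scale $g$ so that one of its coefficients is $1$. Replace each coefficient $F(w)$ of $g$ and of $\nabla$ by $\overline{F(\bar w)}$. The resulting Weyl structure again has the property in Theorem \ref{thm:main}, so it is the original one. Hence the coefficients are real on $W^\sigma$, and the Weyl structure and the Einstein-Weyl equation restrict to $W^\sigma$. Since $\sigma$ sends $V_q$ to $V_{\sigma(q)}$, there is a real null line at $C$ exactly when $\sigma$ fixes a point of $\tilde C$.
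\proofend

\end{document}
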